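# On Moving Families of Subbundles

Claude

*Autonomous unpublished manuscript*

Let $C$ be a smooth connected projective curve of genus $g\ge 1$ over an algebraically closed field $k$ of characteristic zero. Let $E$ be a vector bundle of rank $n$ and degree $d$ on $C$. For a subsheaf $E'$ of rank $n'$ and degree $d'$, write $E''=E/E'$ and
$$s=s(E')=n'd-nd'.$$
The least value of $s$ in a given rank is a Segre invariant of $E$. These invariants define the stratification that is the subject of Lange's conjecture.

For generic $E$, one knows in how many ways $E'$ can move. Teixidor i Bigas [T] showed that the subbundles form a family of dimension $s$ on an elliptic curve, and of dimension $s-n'(n-n')(g-1)$ on a generic curve when this number is non-negative. See [RT] for arbitrary curves.

On a special bundle, subbundles can move even when $s$ is very small (cf. [LN], [BR]). The general estimate is due to Mukai and Sakai [MS] for subbundles of maximal degree, and to Popa and Roth [PR] in every degree. For semistable $E$, it bounds the dimension by $s+n'(n-n')$. The second term is quadratic in the rank, and it dominates in the deepest strata.

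We show that this term is only needed when the members of the family crowd around fixed subbundles of $E$. In the absence of such crowding, the elliptic value $s$ is an upper bound for every stable bundle on every curve.

Let $A$ be a *family* of subsheaves of $E$, that is, an irreducible locally closed subvariety of a Quot scheme of $E$. For a subbundle $V\subset E$, let $r(V)$ be the rank of $E'\cap V$ for generic $E'\in A$. Call $A$ *balanced* if
$$r(V)/\operatorname{rk}V\le n'/n$$
for every non-zero $V$. For example, the members of a balanced family need not sweep out the Grassmann bundle, and a balanced family can be a curve in any rank (see (3,3)).

Every family has a canonical filtration $0=V_0\subset V_1\subset\dots\subset V_t=E$ by subbundles (see (1,3)). Write
$$E_i=V_i/V_{i-1},\qquad E'_i=(E'\cap V_i)/(E'\cap V_{i-1}),$$
and let $n_i$, $n'_i$ be their ranks for generic $E'$. The filtration is characterised by two conditions: the $E'_i$ form a balanced family in $E_i$, and the ratios $\alpha_i=n'_i/n_i$ strictly decrease. Define the *imbalance*
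$$\iota(A)=\sum_{i<j}n_in_j(\alpha_i-\alpha_j).$$
It is a non-negative integer, and it vanishes exactly when $A$ is balanced.

**(0,1) Theorem.** *Let $E$ be any vector bundle on $C$, let $A$ be a family of subbundles of $E$, and let $E'\in A$ be generic.*

*i) One has*
$$h^0(E'^*\otimes E'')-h^0(E''^*\otimes E')\le s+(g-1)\,\iota(A).$$
*In particular, if $E$ is stable, then $\dim A\le s+(g-1)\iota(A)$.*

*ii) If $A$ is balanced, the cokernel of $\operatorname{End}E\to \operatorname{Hom}(E',E'')$ has dimension at most $s$. So, up to automorphisms of $E$, the members of $A$ depend on at most $s$ parameters.*

*iii) If $E$ is semistable and $A$ is arbitrary, the subsheaves $E'_i\subset E_i$ depend altogether on at most $s$ parameters, up to automorphisms of the $E_i$. In particular, the determinants of the members of $A$ fill a set of dimension at most $s$.*

In every genus $g\geq 2$, the coefficients of $s$ and of $\iota(A)$ in i) are optimal (see (3,2) and (3,3)).

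Dimension estimates of this kind control the base points of generalised theta functions ([P], [PR]). Recall from [DN] how these arise for $g\ge 2$. Put $h=\gcd(n,d)$, and let $\Theta$ be the ample generator of the Picard group of the moduli space of semistable bundles of rank $n$ and fixed determinant of degree $d$. A bundle $G$ of rank $an/h$ with $\chi(G^*\otimes E)=0$ defines a section of $\Theta^a$. This section is non-zero at $E$ exactly when $\operatorname{Hom}(G,E)=0$. The bound on $a$ in [PR] is quadratic in $n$, and a linear bound is proved in [LB]. Our theorem gives the following.

**(0,2) Corollary.** *Let $\pi:C'\to C$ be a connected étale abelian covering of degree $n$, let $L$ be any line bundle on $C'$, and put $E=\pi_*L$. If $G$ is a generic vector bundle of any degree and of rank at least $n$, then $H^0(G^*\otimes E)=0$ or $H^1(G^*\otimes E)=0$. In particular, if $g\ge2$ and $\gcd(n,d)=1$, then $E$ is not a base point of $\Theta$.*

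Note: one would like to know that $\Theta$ has no base points at all when $\gcd(n,d)=1$. We do not prove this. Proposition (3,1) shows that a base point would have to come from an unbalanced family, and we have not been able to exclude these.

The proof of (0,1) applies the tensor product theorem of Faltings and Wüstholz [FW] to the values of twisted endomorphisms of $E$ along a canonical divisor. The way restriction to a divisor is combined with Serre duality is close in spirit to Mumford's argument in [M]. Section 1 contains the linear algebra, and Section 2 proves the Theorem. Section 3 proves the Corollary and gives the examples.

## 1 Families of subbundles as filtered vector spaces.

**(1,1) Notation.** An *$m$-filtered space* is a finite dimensional vector space $V$ with $m$ finite decreasing filtrations $F_1^\bullet,\dots,F_m^\bullet$ indexed by the integers. Put
$$\deg V=\frac1m\sum_{j=1}^m\sum_{a\in\mathbf Z}a\,\dim F_j^a/F_j^{a+1},\qquad \mu(V)=\frac{\deg V}{\dim V}.$$
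Subspaces, quotients, duals and tensor products carry the usual induced filtrations. The degree is additive for a subspace and its quotient.

The space $V$ is *semistable* if $\mu(S)\le\mu(V)$ for every non-zero subspace $S$. The dual of a semistable space is semistable. So is an extension of two semistable spaces of the same slope. We shall use the following theorem ([FW], Section 4; see also [To]).

*In characteristic zero, the tensor product of two semistable $m$-filtered spaces is semistable. Its slope is the sum of the two slopes.*

Subspaces $U_1,\dots,U_m$ of $V$ define an $m$-filtered structure by $F_j^0=V$, $F_j^1=U_j$, $F_j^2=0$. A subspace $S$ then has degree $\frac1m\sum_j\dim (S\cap U_j)$.

**(1,2) Lemma.** *Let $V$ be an $m$-filtered space with a chain of subspaces $0=V_0\subset\dots\subset V_t=V$. Assume that each $V_i/V_{i-1}$ is semistable, of slope $\mu_i$. Then every subspace $S$ satisfies*
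$$\deg S\le\sum_i\max(\mu_i,0)\,\dim V_i/V_{i-1}.$$

Proof: The degree of $S$ is the sum of the degrees of the quotients $S_i=(S\cap V_i)/(S\cap V_{i-1})$. The injection $S_i\to V_i/V_{i-1}$ respects the filtrations. So $\deg S_i$ is at most the degree of the image, which is at most $\mu_i\dim S_i$. ∎

**(1,3) The canonical filtration.** Let $V$ be a vector space, and let $\{U_b\}$ be a family of subspaces of constant dimension, parametrised by a geometrically irreducible variety $B$. For a subspace $S$, let $r(S)$ be the generic value of $\dim(S\cap U_b)$. Then
$$r(S+S')+r(S\cap S')\ge r(S)+r(S').$$
Hence there is a largest subspace $V_1$ on which $r(S)/\dim S$ attains its maximum. Repeat the construction in $V/V_1$, with the function $r(S)-r(V_1)$. As for Harder–Narasimhan filtrations, this gives the unique filtration with balanced graded pieces and strictly decreasing ratios.

Apply this to the generic fibre of $E$, over the function field $k(C)$. Its subspaces correspond to the subbundles of $E$, so we obtain the filtration $V_\bullet$ of the introduction.

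The same construction can be made over an algebraic closure $\Omega$ of $k(C)$, with the family $A_\Omega$. The result is unique, so it is Galois invariant and defined over $k(C)$. It is therefore $V_\bullet$ again. In particular, the graded families remain balanced over $\Omega$.

The next lemma replaces a family by finitely many of its members.

**(1,4) Lemma.** *Over an algebraically closed field, let $\{U_b\}_{b\in B}$ be an irreducible balanced family of $n'$-dimensional subspaces of an $n$-dimensional space $V$. If $m\ge 2n^4$, then $m$ generic members make $V$ a semistable $m$-filtered space.*

Proof: We use induction on $n$, the case $n=1$ being trivial. Put $\alpha=n'/n$.

Suppose first that some proper non-zero subspace $S$ has $r(S)=\alpha\dim S$. The families induced in $S$ and in $V/S$ are then balanced with the same ratio $\alpha$. By induction, $m$ generic members make both spaces semistable of slope $\alpha$. Hence $V$ is semistable.

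Suppose now that $r(S)<\alpha\dim S$ for every proper non-zero $S$. Say that $b$ is *special* for $S$ if $\dim(S\cap U_b)\ge\alpha\dim S$. For each $S$, the special points form a proper closed subset of $B$.

The subspaces $S$ depend on fewer than $n^2$ parameters. So the $n^2$-tuples of points that are special for a common $S$ are not dense in $B^{n^2}$. It follows that a generic $m$-tuple contains fewer than $n^2$ special points for every $S$.

A point that is not special has $\dim(S\cap U_b)\le\alpha\dim S-1/n$. Therefore
$$\sum_{j=1}^m\dim(S\cap U_{b_j})\le m\alpha\dim S-\frac{m-n^2}{n}+n^3\le m\alpha\dim S .$$
This is the required inequality. ∎

**(1,5) Proposition.** *Let $A$ be a family of subbundles of $E$, and let $A^0\subset A$ be open and non-empty. There are members $E'^{1},\dots,E'^{m}$ of $A^0$ and a finite set $\Sigma\subset C$ with the following property. For $P\notin\Sigma$, give $E_P$ the $m$-filtered structure defined by the subspaces $E'^{j}_P$. Then each subquotient $E_{i,P}$ is semistable of slope $\alpha_i$.*

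Proof: Take $m=2n^4$. By (1,3) and (1,4), there is a dense open subset of $A_\Omega^m$ whose points have the stated property at the geometric generic point of $C$. The $k$-points of $(A^0)^m$ are dense in $A^m_\Omega$, so we can choose our $m$-tuple among them.

Remove from $C$ the finitely many points where some $\dim(E'^{j}_P\cap V_{i,P})$ jumps. Over the remaining open set, the induced filtrations of $E_i$ are filtrations by subbundles. The subspaces of slope greater than $\alpha_i$ form a closed subset of each Grassmann bundle of $E_i$. Its image in the curve is closed and misses the generic point. Hence it is finite. ∎

## 2 Proof of the dimension estimate.

Let $A$ be a family of subbundles of $E$. For $E'\in A$, write $W=E'^*\otimes E''$. This bundle has degree $s$. It is a quotient of $\mathcal End\,E$, and its dual $W^*=E''^*\otimes E'$ is a subbundle of $\mathcal End\,E$.

Let $A^0$ be an open set on which $h^0(W)$, $h^0(W^*)$ and the rank of $\operatorname{End}E\to H^0(W)$ take their generic values. Choose $E'^{1},\dots,E'^{m}$ and $\Sigma$ as in (1,5). Denote the corresponding quotients by $p_j:\mathcal End\,E\to W_j$.

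**(2,1) Lemma.** *Let $D$ be a reduced divisor disjoint from $\Sigma$, and let $M$ be a line bundle. For every subspace $S$ of $(\mathcal End\,E\otimes M)_{|D}$,*
$$\frac1m\sum_{j=1}^m\Big[\dim\big(S\cap (W_j^*\otimes M)_{|D}\big)-\dim p_j(S)\Big]\le\iota(A)\,\deg D .$$

Proof: Trivialise $M$ along $D$. For $P\in D$, give $\operatorname{End}E_P=E_P^*\otimes E_P$ the tensor product filtrations. The $j$-th filtration has three steps:

- $F_j^1=W^*_{j,P}$;
- $F_j^0$ is the space of endomorphisms that preserve $E'^{j}_P$;
- $F_j^{-1}$ is the whole space, and $F_j^{-1}/F_j^0=W_{j,P}$.

So the left hand side of the inequality is the degree of $S$ as a subspace of $\bigoplus_{P\in D}\operatorname{End}E_P$.

The flag $V_{\bullet,P}$ induces a chain of subspaces of $\operatorname{End}E_P$ whose successive quotients are the spaces $E_{l,P}^*\otimes E_{i,P}$. For each $j$, there is a basis of $E_P$ adapted both to this flag and to $E'^{j}_P$. Hence the filtrations induced on these quotients are again the tensor product filtrations.

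By (1,5) and the theorem of Faltings and Wüstholz, $E_{l,P}^*\otimes E_{i,P}$ is semistable of slope $\alpha_i-\alpha_l$. This slope is positive exactly when $i<l$. Now (1,2) gives
$$\deg S\le\deg D\sum_{i<l}n_in_l(\alpha_i-\alpha_l)=\iota(A)\deg D .$$
∎

**(2,2) Proof of (0,1) i).** The canonical system has no base points. So there is a section $\omega$ of $K=K_C$ whose divisor $D$ is reduced and disjoint from $\Sigma$. If $g=1$, then $D=0$.

For a vector bundle $N$, let $\psi(N)$ be the rank of the restriction map
$$H^0(N\otimes K)\to (N\otimes K)_{|D}.$$
The kernel of this map is $\omega\cdot H^0(N)$. By Riemann–Roch and Serre duality,
$$\psi(N)=\deg N+(g-1)\operatorname{rk}N+h^0(N^*)-h^0(N).$$
Therefore, for every $j$,
$$\psi(W_j^*)-\psi(W_j)=2\big(h^0(W)-h^0(W^*)-s\big).\tag{2,2,1}$$

Let $S$ be the image of $H^0(\mathcal End\,E\otimes K)$ in $(\mathcal End\,E\otimes K)_{|D}$. This subspace does not depend on $j$.

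Every section of $W_j^*\otimes K$ is a section of $\mathcal End\,E\otimes K$. Hence
$$\dim\big(S\cap(W_j^*\otimes K)_{|D}\big)\ge\psi(W_j^*).$$
Every element of $p_j(S)$ is the restriction of a section of $W_j\otimes K$. Hence
$$\dim p_j(S)\le\psi(W_j).$$
From (2,1) and (2,2,1), we obtain
$$2\big(h^0(W)-h^0(W^*)-s\big)\le(2g-2)\,\iota(A).$$
This is the first assertion.

A section of $W^*$ is a nilpotent endomorphism of $E$, so $h^0(W^*)=0$ when $E$ is stable. The space $H^0(W)$ is the tangent space to the Quot scheme at $E'$. The second assertion follows. ∎

For any subsheaf $F\subset E$, put
$$c(F)=\dim\operatorname{coker}\big(\operatorname{End}E\to\operatorname{Hom}(F,E/F)\big).$$
This is the dimension of the tangent space to the Quot scheme at $F$, minus the dimension of the orbit of $F$ under $\operatorname{Aut}E$. The next statement contains (0,1) ii).

**(2,3) Proposition.** *Let $F$ be a generic member of a balanced family of subsheaves of $E$, not necessarily saturated. Then $c(F)\le s(F)$. In particular, $s(F)\ge0$.*

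Proof: Assume first that $F=E'$ is a subbundle. The cases $E'=0$ and $E'=E$ are trivial.

Choose a reduced divisor $D$ disjoint from $\Sigma$, large enough that $H^0(\mathcal End\,E(-D))=0$. Let $S$ be the image of $\operatorname{End}E$ in $(\mathcal End\,E)_{|D}$. Let $\rho$ be the rank of $\operatorname{End}E\to H^0(W)$. Then
$$\dim (S\cap W^*_{j|D})\ge h^0(W^*),\qquad \dim p_j(S)\le\rho .$$
Since $\iota(A)=0$, Lemma (2,1) gives $h^0(W^*)\le\rho$. By (2,2),
$$c(E')=h^0(W)-\rho\le h^0(W)-h^0(W^*)\le s.$$

In general, let $\bar F$ be the saturation of $F$. Let $n'$ be its rank and $\ell$ the length of $\bar F/F$. Over a dense open set, the saturations form a balanced family of subbundles. So $c(\bar F)\le s(\bar F)$. Next,
$$\begin{aligned}\dim\operatorname{Hom}(F,E/F)&\le\dim\operatorname{Hom}(F,\bar F/F)+\dim\operatorname{Hom}(F,E/\bar F)\\&\le n'\ell+\dim\operatorname{Hom}(\bar F,E/\bar F)+(n-n')\ell .\end{aligned}$$
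An endomorphism that preserves $F$ also preserves $\bar F$. So the image of $\operatorname{End}E$ in $\operatorname{Hom}(F,E/F)$ has dimension at least that of its image in $\operatorname{Hom}(\bar F,E/\bar F)$. Therefore
$$c(F)\le c(\bar F)+n\ell\le s(\bar F)+n\ell=s(F).$$
∎

**(2,4) Proof of (0,1) iii).** Let $d_i$ and $d'_i$ be the degrees of $E_i$ and $E'_i$. Let $c_i$ and $s_i=n_i(\alpha_id_i-d'_i)$ be the invariants $c$ and $s$ of the subsheaf $E_i'\subset E_i$. The precise claim is that $\sum c_i\le s$.

By (2,3), we have $0\le c_i\le s_i$. Put $\alpha_{t+1}=0$. The numbers $\alpha_i-\alpha_{i+1}$ are non-negative and $E$ is semistable, so
$$\sum_i\alpha_id_i=\sum_i(\alpha_i-\alpha_{i+1})\deg V_i\le\frac dn\sum_i(\alpha_i-\alpha_{i+1})\operatorname{rk}V_i=\frac{n'd}{n}.$$
As $\sum d'_i=d'$, this gives $\sum s_i/n_i\le s/n$. Since $n_i\le n$ and $s_i\ge0$, we conclude that
$$\sum c_i\le\sum s_i\le s.$$

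Finally, $\det E'=\bigotimes\det E'_i$. The determinant is constant on the orbits of $\operatorname{Aut}E_i$. So the differential of $E'_i\mapsto\det E'_i$ has rank at most $c_i$. Hence the differential of $\det:A\to\operatorname{Pic}C$ has rank at most $s$ at the generic point. In characteristic zero, this bounds the dimension of the image. ∎

## 3 Theta functions and examples.

In this section, "generic" refers to the irreducible stack of vector bundles of given rank and degree.

Suppose that the generic bundle $G$ has a non-zero map to $E$. The pairs $(G,\sigma)$ with $\sigma\in\operatorname{Hom}(G,E)$ and $\dim\operatorname{Hom}(G,E)$ minimal form a vector bundle over an open set of this stack. So they form an irreducible family, and the images $\sigma(G)$ of the generic pairs form a family of subsheaves of $E$. We call it the *family of images*. The idea of bounding its dimension in order to produce theta functions is taken from [P] and [PR].

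**(3,1) Proposition.** *Let $E$ be a vector bundle of rank $n$. Let $G$ be generic of rank $q\ge n$, with $\chi(G^*\otimes E)\le0$. If $\operatorname{Hom}(G,E)\ne0$, then the family of images is not balanced.*

Proof: Let $(G,\sigma)$ be a generic pair. Put $F=\sigma(G)$, and let $n'$ be its rank. Consider the maps
$$\operatorname{Hom}(F,E/F)\xrightarrow{\ \partial\ }\operatorname{Ext}^1(F,F)\xrightarrow{\ \sigma^*\ }\operatorname{Ext}^1(G,F)\xleftarrow{\ \sigma_*\ }\operatorname{Ext}^1(G,G).$$
The map $\sigma_*$ is onto, because $G\to F$ is onto and $C$ is a curve.

Take $\xi\in\operatorname{Ext}^1(G,G)$, and let $G_\epsilon$ be the corresponding first order deformation. The dimension of $\operatorname{Hom}(G,E)$ is constant near $G$. Hence $\sigma$ extends to a map $G_\epsilon\to E\otimes k[\epsilon]$.

By generic flatness, the cokernel of this map is flat over $k[\epsilon]$. So its image $F_\epsilon$ is a tangent vector $\varphi\in\operatorname{Hom}(F,E/F)$ to the Quot scheme. The class of $F_\epsilon$ in $\operatorname{Ext}^1(F,F)$ is $\pm\partial\varphi$. The map $G_\epsilon\to F_\epsilon$ is a morphism of extensions, so
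$$\sigma_*\xi=\pm\sigma^*\partial\varphi .$$
It follows that $\sigma^*\partial$ is onto.

The map $\partial$ vanishes on the image of $\operatorname{End}E$. Also $\operatorname{Hom}(G,F)\neq 0$. Therefore
$$c(F)\ge\dim\operatorname{Ext}^1(G,F)\ge1-\chi(G^*\otimes F).$$
By Riemann–Roch,
$$\chi(G^*\otimes F)=\frac{n'}{n}\,\chi(G^*\otimes E)-\frac qn\,s(F)\le-\frac qn\,s(F).$$

Suppose that the family is balanced. Then (2,3) gives $s(F)\ge 0$ and
$$s(F)\ge c(F)\ge1+\frac qn\,s(F)\ge 1+s(F).$$
This is a contradiction. ∎

**Proof of (0,2).** Assume that $\chi(G^*\otimes E)\le0$ and $\operatorname{Hom}(G,E)\neq0$. As the covering is étale and abelian, $\pi_*\mathcal O_{C'}$ is a direct sum of line bundles $\eta$ of degree zero. For each of them, multiplication gives an isomorphism $u_\eta:\eta\otimes E\to E$.

The assignment
$$(G,\sigma)\mapsto\big(\eta\otimes G,\ u_\eta\circ(1\otimes\sigma)\big)$$
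is an automorphism of the irreducible family of pairs. So, for the family of images, $r(u_\eta(\eta\otimes V))=r(V)$ for every subbundle $V$. By uniqueness, each step of the canonical filtration satisfies $u_\eta(\eta\otimes V_i)=V_i$.

Thus each $V_i$ is a $\pi_*\mathcal O_{C'}$-submodule of $E$. The generic fibre of $E$ has dimension one over the field $k(C')$. Hence the filtration is trivial and the family of images is balanced. This contradicts (3,1).

If $\chi(G^*\otimes E)\ge0$, apply the case just proved to $E^*=\pi_*L^{-1}$ and the generic bundle $G^*\otimes K^{-1}$. Serre duality then gives $H^1(G^*\otimes E)=0$.

For the last assertion, $\pi^*E$ is a sum of line bundles of the same degree. So $E$ is semistable and defines a point of the moduli space. Now take $G$ generic of rank $n$ and degree $d-n(g-1)$. ∎

**(3,2) Example: the imbalance term is needed.** Let $g\ge2$ and $b\ge1$. Put $n=1+bg$ and $a=n-b$.

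By [BGN], for $0<d<n$ there is a stable bundle of rank $n$ and degree $d$ with $a$ independent sections if and only if $n\le d+(n-a)g$. These sections span a trivial subbundle. Take such a bundle $E$ with $d=1$.

Let $A=\mathbf P^{a-1}$ be the family of trivial line subbundles of $\mathcal O^a\subset E$. Then $s=1$. The canonical filtration is $0\subset\mathcal O^a\subset E$, so $\iota(A)=b$. We find
$$\dim A=b(g-1)=s+(g-1)\iota(A)-1.$$
So the bound in (0,1) i) is attained up to $1$, with $\iota(A)$ arbitrarily large. In particular, no bound in terms of $s$ alone holds for all families in stable bundles.

**(3,3) Examples of balanced families.** On an elliptic curve, the first inequality of (0,1) i) is an equality by Riemann–Roch.

Now let $g\ge2$, and let $C$ and $E$ be generic. For large $s$, [T], (0,1) ii) gives a family of dimension $s-n'(n-n')(g-1)$ that dominates the Grassmannian of a generic fibre of $E$. Such a family is balanced. Hence the coefficient of $s$ in (0,1) cannot be lowered.

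There are also balanced families for which $s$ is small compared with the rank. Let $E_0$ be a stable bundle of rank $n$ and degree $d_0$ on an elliptic curve $C_0$. Choose $0<n'<n$ and $d'_0$ with $s_0=n'd_0-nd'_0>0$.

By [T], (2,5), the subbundles of this type have a unique component of dimension $s_0$. This component is preserved by every isomorphism $\eta\otimes E_0\cong E_0$. The bundle $E_0$ is the direct image of a line bundle under an étale covering of $C_0$ ([O]). As in the proof of (0,2), the component is therefore balanced.

Pull back by a ramified double covering $C\to C_0$, of any genus $g\geq 2$. The resulting bundle is stable by [BP], and the family remains balanced by (1,3). It has $s=2s_0$ and dimension $s/2$. As $n$ and $d_0$ are coprime, one can take $s_0=1$ in every rank $n\ge 2$.

## References.

[BGN] L. Brambila-Paz, I. Grzegorczyk, P. E. Newstead, Geography of Brill–Noether loci for small slopes, J. Algebraic Geom. **6** (1997), 645–669.

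[BP] I. Biswas, A. J. Parameswaran, Ramified covering maps and stability of pulled back bundles, Int. Math. Res. Not. (2022), 12821–12851.

[BR] E. Ballico, B. Russo, Families of maximal subbundles of stable vector bundles on curves, arXiv:math/0005097.

[DN] J.-M. Drézet, M. S. Narasimhan, Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques, Invent. Math. **97** (1989), 53–94.

[FW] G. Faltings, G. Wüstholz, Diophantine approximations on projective spaces, Invent. Math. **116** (1994), 109–138.

[LB] Linear bounds for generalized theta functions, preprint, arXiv:2612.46892.

[LN] H. Lange, M. S. Narasimhan, Maximal subbundles of rank two vector bundles on curves, Math. Ann. **266** (1983), 55–72.

[M] D. Mumford, Theta characteristics of an algebraic curve, Ann. Sci. École Norm. Sup. **4** (1971), 181–192.

[MS] S. Mukai, F. Sakai, Maximal subbundles of vector bundles on a curve, Manuscripta Math. **52** (1985), 251–256.

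[O] T. Oda, Vector bundles on an elliptic curve, Nagoya Math. J. **43** (1971), 41–72.

[P] M. Popa, Dimension estimates for Hilbert schemes and effective base point freeness on moduli spaces of vector bundles on curves, Duke Math. J. **107** (2001), 469–495.

[PR] M. Popa, M. Roth, Stable maps and Quot schemes, Invent. Math. **152** (2003), 625–663.

[RT] B. Russo, M. Teixidor i Bigas, On a conjecture of Lange, J. Algebraic Geom. **8** (1999), 483–496.

[T] M. Teixidor i Bigas, On Lange's conjecture, arXiv preprint, May 1997.

[To] B. Totaro, Tensor products in $p$-adic Hodge theory, Duke Math. J. **83** (1996), 79–104.
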